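\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[round]{natbib}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\renewcommand{\i}{{\rm i}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\Mcal}{{\mathcal M}}
\newcommand{\1}[1]{{\boldsymbol 1_{\{#1\}}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Critical Random Band Matrices and the Symmetry of Multifractal Exponents}
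\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper proves the symmetry $\Delta_q=\Delta_{1-q}$ of multifractal exponents, predicted by Mirlin, Fyodorov, Mildenberger and Evers, for critical Gaussian random matrices. It holds at every bandwidth and energy, for real and complex entries, and for every $q$ such that both eigenvector moments are finite. The proof has two parts. Eigenvector moments are compared with moments of the local density of states at the scale of the level spacing, and the orders $q$ and $1-q$ are exchanged by spectral averaging over a block of slightly less than logarithmic size. Examples include critical power-law random band matrices in any dimension and the critical ultrametric ensemble.
\end{abstract}

\section{Introduction}

This paper establishes an exact relation between the large and the small values of eigenvectors at an Anderson transition. We consider Hermitian Gaussian matrices indexed by $N=L^d$ lattice sites, whose entries have standard deviation of order $(1+|x-y|)^{-d}$. These are the critical power-law random band matrices of \citet{MFDQS}. They are a standard model of the transition between localized and extended states; see \citet{EM} for a review.

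Critical eigenvectors are expected to be multifractal. That is, the moments of a normalized eigenvector $\psi$ should scale as
\[
\E\big[(N|\psi(x)|^2)^q\big]=L^{-\Delta_q+o(1)}
\]
with a nonlinear function $\Delta_q$. No formula for $\Delta_q$ is known at a general bandwidth. Nevertheless, \citet{MFME} predicted that
\begin{equation}\label{eq:sym}
\Delta_q=\Delta_{1-q}.
\end{equation}
This relation maps the part of the multifractal spectrum that describes peaks of $\psi$ onto the part that describes its small values. It has become a basic tool in the theory of Anderson transitions, and a routine test of numerical work.

The derivation of \eqref{eq:sym} starts from an identity in the nonlinear sigma model and transfers it to microscopic models by an assumption of universality. Its authors point out that the sigma model is only an approximation to the band matrix, and that the approximation is not applicable at small bandwidth. We are not aware of an earlier proof of \eqref{eq:sym} for these matrices at any bandwidth.

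Our main result (Theorem~\ref{T:sym}) says that the moments of orders $q$ and $1-q$ agree up to a factor $N^{o(1)}$. It holds at every site and for $-\beta/2<q<1+\beta/2$, where $\beta=1$ for real and $\beta=2$ for complex entries. Outside this range one of the two moments is infinite (Remark~\ref{R:range}). There is no small or large parameter. Relation \eqref{eq:sym} follows whenever one of the two exponents exists, and it always holds for upper and lower limits (Corollary~\ref{C:exp}). We do not prove that the limits exist or that $\Delta_q$ is nonlinear, and we do not treat the smoothed moments used in physics outside the above range.

The proof passes through the local density of states. We first show that eigenvector moments of any order $q>-\beta/2$ have the same size as the moments of $\im(H-E-\i/N)^{-1}_{xx}$ (Theorem~\ref{T:ldos}). This identification is usually taken for granted. It fails for localized states at small $q$, and here it rests on the fact that all entries have standard deviation at least of order $1/N$. We then exchange $q$ and $1-q$ by tuning the matrix near $x$ so that a given energy becomes an eigenvalue. The difficulty is that Gaussian entries can only be moved a short distance, while the moments are carried by events of polynomially small probability. We show that a block of $\log N/\sqrt{\log\log N}$ sites is small enough to be tuned at cost $N^{o(1)}$, and large enough for the tuning to be possible outside an event of superpolynomially small probability.

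The sigma model identity behind \eqref{eq:sym} is due to \citet{MF}, \citet{FS} and \citet{SSF}. \citet{GLMZ} explained it by a Weyl group symmetry. That averaging over one diagonal entry exchanges the orders $q$ and $1-q$ is familiar from the Bethe lattice; see \citet{AAT} and \citet{AW}. Rigorous work on related models includes \citet{vSW18,vSW19} on the ultrametric ensemble of \citet{FOR} away from criticality, \citet{FYY} on localization lengths of power-law band matrices, and \citet{KU} on multifractality for point-like potentials. Our proofs use spectral averaging \citep{Wegner,SW} and the eigenvalue counting argument of \citet{CGK}. We also use the invariance of a Gaussian component to condition on a minor in a convenient basis, as do \citet{APSSS}.

Section~\ref{S:def} defines the class of ensembles. Section~\ref{S:ldos} compares eigenvectors with the local density of states, and Section~\ref{S:sym} contains the symmetry. In Section~\ref{S:ex} we verify the hypotheses for band matrices and ultrametric matrices. The longer proofs are collected in the appendix.

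We use the following conventions. The field $\F$ is $\R$ if $\beta=1$ and $\C$ if $\beta=2$, and complex Gaussian variables are circular about their mean. The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$. All statements concern large $N$. For deterministic quantities, $a\lesssim b$ means that for each $\delta>0$ we have $a\le N^\delta b$ for large $N$, and $a\approx b$ means $a\lesssim b\lesssim a$. A quantity is \emph{negligible} if it is $O(N^{-A})$ for every $A$. An event is \emph{overwhelming} if its complement has negligible probability. For random variables, $U\prec V$ means that $\{U\le N^\delta V\}$ is overwhelming for each $\delta>0$. These relations are uniform in sites, energies and intervals. Positive constants $c,C$ may depend on the fixed parameters and on the orders of the moments, but not on $N$ or $\delta$.

\section{Definition of critical ensembles}\label{S:def}

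Let $\Lambda$ be a set of $N$ sites. Let $H=(H_{xy})_{x,y\in\Lambda}$ be a Hermitian matrix over $\F$ whose entries are centered Gaussian, independent up to symmetry, with $\E|H_{xy}|^2=\sigma_{xy}^2$. Throughout,
\[
\eta=\frac1N,\qquad k=\frac{\log N}{\sqrt{\log\log N}}.
\]
The two properties of $k$ that matter are that $\e^{Ck}\lesssim1$ and that $\e^{-ck\log k}$ is negligible.

\begin{definition}\label{D:crit}
The ensemble is called \emph{critical} if there are a constant $C_0$, independent of $N$, and a partition of $\Lambda$ into \emph{blocks} $B$ with $k\le|B|\le C_0k$, such that:
\begin{enumerate}[label={\rm(V\arabic*)}]
\item\label{V1} $\sigma_{xy}\ge1/(C_0N)$, $\sigma_{xx}\ge1/C_0$, and $\sum_z\sigma_{xz}^2\le C_0$ for all $x,y$;
\item\label{V2} $\sigma_{yz}\le C_0k\,\sigma_{xz}$ for all $z\in\Lambda$ and all $x,y$ in a common block;
\item\label{V3} for each block $B$ and each $j\ge k/20$, the $j$th largest of the numbers $D_z=\max_{y\in B}\sigma_{yz}^2$, $z\notin B$, is at most $C_0/j^2$.
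\end{enumerate}
\end{definition}

Taking $z=y$ in \ref{V2} shows that $\sigma_{xy}\ge c/k$ within a block. From now on $H$ is critical. Its eigenvalues are $\lambda_j$, its normalized eigenvectors are $\psi_j$, and $G(z)=(H-z)^{-1}$. We fix $E_0<\infty$ and $\gamma>0$, and consider intervals
\[
I\subseteq[-E_0,E_0]\quad\text{with}\quad|I|\ge N^{-1+\gamma}.
\]
For $U\subseteq\Lambda$, the eigenvector weights and the local density of states are
\[
w_j(U)=\sum_{x\in U}|\psi_j(x)|^2,\qquad
\rho_U(E)=\sum_{x\in U}\im G_{xx}(E+\i\eta)=\sum_j\frac{\eta\,w_j(U)}{(\lambda_j-E)^2+\eta^2}.
\]
Their moments are
\[
m_q(U)=\frac1{N|I|}\,\E\sum_{\lambda_j\in I}\big(Nw_j(U)\big)^q,\qquad
\ell_q(U)=\frac1{|I|}\int_I\E[\rho_U(E)^q]\,\d E.
\]
We write $m_q(x)$ and $\ell_q(x)$ when $U=\{x\}$.

\section{Eigenvectors and the local density of states}\label{S:ldos}

The local density of states can only reflect individual eigenvectors if there are eigenvalues near every energy. The following lemma provides them. It is proved in Section~\ref{A:gaps}.

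\begin{lemma}\label{L:gaps}
For each $\delta\in(0,1)$, it is overwhelming that every subinterval of $[-E_0,E_0]$ of length $N^{\delta-1}$ contains an eigenvalue of $H$.
\end{lemma}

The next result is proved in Section~\ref{A:ldos}.

\begin{theorem}\label{T:ldos}
Let $q>-\beta/2$. Then $m_q(U)\approx\ell_q(U)$, uniformly over $U\subseteq\Lambda$ with $1\le|U|\le C_0k$.
\end{theorem}

Since $\ell_0=1$, the expected number of eigenvalues in $I$ is $N^{1+o(1)}|I|$. We could therefore equally well have normalized $m_q$ by this number.

\section{Symmetry}\label{S:sym}

We now state the main result. Its proof occupies Section~\ref{A:sym}.

\begin{theorem}\label{T:sym}
Let $-\beta/2<q<1+\beta/2$. Then, uniformly in $x\in\Lambda$ and in $I$,
\[
m_q(x)\approx m_{1-q}(x)\qquad\text{and}\qquad \ell_q(x)\approx\ell_{1-q}(x).
\]
\end{theorem}

Write $N=L^d$, and define the averaged inverse participation ratios $P_q$ and their exponents by
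\[
P_q=\frac1{N|I|}\,\E\sum_{\lambda_j\in I}\sum_{x\in\Lambda}|\psi_j(x)|^{2q}=L^{-\tau_q^{(N)}},\qquad
\tau_q^{(N)}=d(q-1)+\Delta^{(N)}_q.
\]

\begin{corollary}\label{C:exp}
For $-\beta/2<q<1+\beta/2$ we have $P_q=N^{1-2q+o(1)}P_{1-q}$, that is,
\[
\lim_{N\to\infty}\big(\Delta_q^{(N)}-\Delta_{1-q}^{(N)}\big)=0.
\]
If $\tau^{(N)}_q\to\tau_q$ on this range along a subsequence, then $f(\alpha)=\inf_q(q\alpha-\tau_q)$, with the infimum over the same range, satisfies
\[
f(2d-\alpha)=f(\alpha)+d-\alpha.
\]
\end{corollary}

\begin{proof}
Since $P_q=N^{-q}\sum_xm_q(x)$, the first claim follows from Theorem~\ref{T:sym}. It gives $\tau_q-\tau_{1-q}=d(2q-1)$. The second claim follows by substituting $1-q$ for $q$ in the infimum.
\end{proof}

Theorem~\ref{T:sym} holds site by site. It thus also gives \eqref{eq:sym} for the exponents at the boundary of a cube, which is a further prediction of \citet{MFME}.

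\begin{remark}\label{R:range}
If $q\le-\beta/2$, then $m_q(x)=\infty$. To see this, apply \eqref{eq:avg} below with $b=e_y$ for some $y\ne x$. It bounds $m_q(x)$ from below by a positive multiple of $\int_I\E[p(a_\lambda)|\varphi_\lambda(x)|^{2q}]\,\d\lambda$. Given the minor, $p(a_\lambda)$ is a positive continuous function of the Gaussian column $h$, and $\varphi_\lambda(x)$ is a nonzero linear function of $h$. The expectation is therefore infinite.
\end{remark}

\section{Examples of critical ensembles}\label{S:ex}

\subsection{Power-law random band matrices}

Let $\Lambda=\{1,\ldots,L\}^d$, and let $|x-y|$ be the supremum distance, periodic or not. The model tested numerically by \citet{MFME} has $d=1$ and $\sigma_{xy}^2=(1+|x-y|^2/b^2)^{-1}$. The following result covers it for every bandwidth $b>0$.

\begin{proposition}
If $c\le\sigma_{xy}(1+|x-y|)^d\le C$ for all $x,y$, then $H$ is critical.
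\end{proposition}

\begin{proof}
Partition $\Lambda$ into boxes with side lengths between $l=\lceil k^{1/d}\rceil$ and $2l$. Condition \ref{V1} is clear, and \ref{V2} follows from $1+|x-z|\le(1+|x-y|)(1+|y-z|)$. At most $C(l^{d-1}R+R^d)$ sites outside a block lie within distance $R$ of it. For $j\ge k/20$ and $R=c'j^{1/d}$ with $c'$ small, this number is less than $j$. All other sites satisfy $D_z\le CR^{-2d}$, which gives \ref{V3}.
\end{proof}

\subsection{The ultrametric ensemble}

Let $\Lambda=\{1,\ldots,2^n\}$, and let $v(x,y)$ be the cardinality of the smallest dyadic interval containing $x$ and $y$. The ensemble of \citet{FOR} at its critical point has $\sigma_{xy}$ of order $1/v(x,y)$. Here we take $d=1$ in Corollary~\ref{C:exp}.

\begin{proposition}
If $c\le\sigma_{xy}\,v(x,y)\le C$ for all $x,y$, then $H$ is critical.
\end{proposition}

\begin{proof}
Take as blocks the dyadic intervals of cardinality in $[k,2k)$. Condition \ref{V2} follows from $v(x,z)\le\max\{v(x,y),v(y,z)\}$. For $z\notin B$, the value $v(y,z)$ is the same for all $y\in B$. Conditions \ref{V1} and \ref{V3} now hold because $v\le N$ and at most $R$ sites $z$ satisfy $v(y,z)\le R$.
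\end{proof}

\appendix

\section{Spectral averaging and eigenvalue counting}\label{A:tools}

Let $M$ be a Hermitian matrix and $b$ a unit vector. With respect to $b$ and $b^\perp$, the matrix has a diagonal entry $a$, a column $h$, and a minor $M'$. For real $\lambda$ outside the spectrum of $M'$, put
\[
a_\lambda=\lambda+h^*(M'-\lambda)^{-1}h,\qquad \varphi_\lambda=b-(M'-\lambda)^{-1}h.
\]
Then $\lambda$ is an eigenvalue of $M$ if and only if $a=a_\lambda$. In this case the eigenvector is $\psi=\varphi_\lambda/\|\varphi_\lambda\|$, and $\d a_\lambda/\d\lambda=\|\varphi_\lambda\|^2=|\ip b\psi|^{-2}$. Suppose $a$ has density $p$ and is independent of $(h,M')$. Changing variables from $a$ to $\lambda$ yields the spectral averaging formula
\begin{equation}\label{eq:avg}
\E\sum_j|\ip b{\psi_j}|^2F(\lambda_j,\psi_j,M)=\int_\R\E\Big[p(a_\lambda)\,F\Big(\lambda,\frac{\varphi_\lambda}{\|\varphi_\lambda\|},M_\lambda\Big)\Big]\d\lambda.
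\end{equation}
Here the sum is over the eigenpairs of $M$, the function $F\ge0$ does not depend on the phase of $\psi_j$, and $M_\lambda$ is $M$ with $a$ replaced by $a_\lambda$.

Let $n_J(M)$ be the number of eigenvalues of $M$ in an interval $J$. By interlacing, it changes by at most one under a perturbation of rank one, or when a row and the corresponding column are deleted. The following bound and its proof are those of \citet{CGK}, written for densities that depend on the site.

\begin{lemma}\label{L:count}
Let $M$ be Hermitian, with deterministic off-diagonal entries and independent diagonal entries whose densities are bounded by $p_y$. Then
\[
\P(n_J(M)\ge n)\le\frac1{n!}\Big(|J|\sum_yp_y\Big)^n.
\]
\end{lemma}

\begin{proof}
Write $(m)_n=m(m-1)\cdots(m-n+1)$, and let $M^y$ be $M$ with $M_{yy}$ replaced by an independent copy. Since $n_J(M)-1\le n_J(M^y)$,
\[
(n_J(M))_n\le\sum_y\sum_{\lambda_j\in J}|\psi_j(y)|^2\,(n_J(M^y))_{n-1}.
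\]
Averaging the $y$th term over $M_{yy}$ by \eqref{eq:avg} gives $\E(n_J)_n\le|J|\sum_yp_y\,\E(n_J)_{n-1}$. Induction and Markov's inequality finish the proof.
\end{proof}

The diagonal entries of $H$ have bounded densities. Lemma~\ref{L:count} and a union bound therefore give
\begin{equation}\label{eq:mult}
\max\big\{n_J(H):J\subseteq[-E_0-2,E_0+2],\ |J|\le2\eta\big\}\prec1.
\end{equation}

We will often discard events of negligible probability inside an expectation. By H\"older's inequality this is legitimate when the integrand has a moment of some order greater than one that is at most $N^C$, and the main term is at least $N^{-C}$. Every positive moment of $\|H\|$ is at most $N^C$, and
\begin{equation}\label{eq:crude}
\eta\,(\|H\|+E_0+1)^{-2}\le\rho_U(E)\le N|U|,\qquad |E|\le E_0.
\end{equation}
Thus all real moments of $\rho_U(E)$ lie between $N^{-C}$ and $N^C$. We also record the elementary inequality
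\begin{equation}\label{eq:harnack}
\frac1{(\lambda-E')^2+\eta^2}\le\frac{2\,(1+N^2|E-E'|^2)}{(\lambda-E)^2+\eta^2}.
\end{equation}
It shows that $\rho_U$ varies by at most a factor $C\kappa^2$ on intervals of length $\kappa\eta$, $\kappa\ge1$.

\section{Conditioning on the outside of a block}\label{A:block}

Fix a block $B$, a site $x\in B$, and an energy $|E|\le E_0$. Let $H_B$ and $H'$ be the principal submatrices of $H$ on $B$ and $\Lambda\setminus B$, and let $h=(H_{zy})_{z\notin B,\,y\in B}$. Let $\Fcal$ be generated by $h$ and $H'$. The following quantities are $\Fcal$-measurable:
\begin{gather*}
\Sigma=E+h^*(H'-E)^{-1}h,\qquad Y=\eta\,\big(1+h^*(H'-E)^{-2}h\big),\\
K=(1+\Sigma^2)^{-1/2},\qquad Z=\|KYK\|.
\end{gather*}
By the Schur complement formula, $E$ is an eigenvalue of $H$ exactly when $H_B-\Sigma$ is singular. In this case the restriction of the eigenvector to $B$ is proportional to a unit vector $v\in\ker(H_B-\Sigma)$, and its weight $w(B)$ satisfies
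\begin{equation}\label{eq:weight}
Nw(B)=\ip v{Yv}^{-1}.
\end{equation}

If all eigenvalues of $\Sigma$ were large, no affordable change of $H_B$ could make $E$ an eigenvalue. The first lemma excludes this.

\begin{lemma}\label{L:screen}
For $\delta>0$, let $\Gcal(E)\in\Fcal$ be the event that some $u\in\F^B$ satisfies
\[
u(x)=1,\qquad\|u\|\le N^\delta,\qquad\|(\Sigma-E)u\|\le\|u\|.
\]
Then $\Gcal(E)$ is overwhelming, and on this event $\|Ke_x\|\ge cN^{-\delta}$.
\end{lemma}

\begin{proof}
The last claim follows from $1=|\ip{Ke_x}{K^{-1}u}|\le C\|Ke_x\|\,\|u\|$.

Let $D$ be the diagonal matrix with the entries $D_z$ of \ref{V3}, and write $h=D^{1/2}\xi$. By \ref{V2}, the entries of $\xi$ are independent Gaussian variables with variances in $[ck^{-2},1]$. We have $\Sigma-E=\xi^*T\xi$, where $T=D^{1/2}(H'-E)^{-1}D^{1/2}$ is independent of $\xi$. Let $t_1\ge t_2\ge\cdots$ be the singular values of $T$. We first show that
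\begin{equation}\label{eq:tj}
t_j\le j^{-3/2}\quad\text{for all }j\ge k/4
\end{equation}
is overwhelming. Fix such a $j$. Remove from $\Lambda\setminus B$ the $\lfloor j/4\rfloor$ sites with the largest $D_z$, and call the remaining set $A$. Then $\sum_{z\in A}D_z\le C/j$ by \ref{V3}. If $t_j>j^{-3/2}$, interlacing shows that the principal submatrix $T_A$ has at least $j/2$ eigenvalues of modulus greater than $j^{-3/2}$. By the Schur complement formula, $T_A^{-1}$ is the sum of the diagonal matrix with entries $H_{zz}/D_z$, $z\in A$, and a matrix independent of these entries. Their densities are bounded by $CD_z$. Apply Lemma~\ref{L:count} to $T_A^{-1}$ with $J=[-j^{3/2},j^{3/2}]$ and $n=\lceil j/2\rceil$. This yields
\[
\P(t_j>j^{-3/2})\le\frac{(Cj^{1/2})^n}{n!}\le(Cj^{-1/2})^{j/2}.
\]
The sum over $j\ge k/4$ is at most $\e^{-ck\log k}$, which is negligible.

Now condition on a $T$ satisfying \eqref{eq:tj}. Let $r=\lceil k/4\rceil$, let $P$ project onto eigenvectors of $T$ belonging to its $r$ largest singular values, and put $T'=T(1-P)$. Then $\|T'\|\le Ck^{-3/2}$ and $\tr|T'|\le Ck^{-1/2}$. For a fixed unit vector $u$, the coordinates of $\xi u$ are independent with variances at most one. Hence $\|\,|T'|^{1/2}\xi u\|$ has mean $o(1)$, and by Gaussian concentration it exceeds $1/2$ with probability at most $\e^{-ck^{3/2}}$. A union bound over a $1/2$-net of the unit sphere, of cardinality $\e^{Ck}$, shows that $\|\xi^*T'\xi\|\le1$ is overwhelming. On this event, $\|(\Sigma-E)u\|\le\|u\|$ for all $u\in\ker P\xi$.

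It remains to find $u\in\ker P\xi$ with $u(x)=1$ and $\|u\|\prec1$. Regard $P\xi$ as an $r\times|B|$ matrix. Let $g$ be its column $x$ and $\Gamma$ the matrix of its other columns. The columns are independent and Gaussian, with covariance matrices between $ck^{-2}$ and $1$. Thus $\|g\|\prec1$, and $\Gamma$ has the law of $ck^{-1}\Gamma_0+\Gamma_1$, where $\Gamma_0$ has independent standard Gaussian entries and is independent of $\Gamma_1$. The span of any $r-1$ rows of $\Gamma$ has codimension at least $|B|-r\ge k/2$. So for any $\delta'>0$, the remaining row is within distance $N^{-\delta'}$ of this span with probability at most $(CkN^{-\delta'})^{k/2}$, which is negligible. The smallest singular value of $\Gamma$ is at least $r^{-1/2}$ times the least of these $r$ distances. Hence $\Gamma$ has a right inverse $\Gamma^+$ with $\|\Gamma^+\|\prec1$, and we take $u=e_x-\Gamma^+g$.
\end{proof}

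We next describe the conditional law of $H_B$ when $E$ is an eigenvalue. Equip the Hermitian matrices on $\F^B$ with the Hilbert--Schmidt inner product, and let $\pi$ be the density of $H_B$. The set $\Mcal=\{M:\dim\ker(M-\Sigma)=1\}$ is a smooth hypersurface. Its unit normal at $M$ is $vv^*$, where $v=v(M)$ is a unit vector in the kernel. Let $\nu$ be the measure on $\Mcal$ with density $\pi$ with respect to surface measure. It depends on $E$ and on the entries generating $\Fcal$.

For $y\in B$, the projection along $e_ye_y^*$ is injective on $\{v(y)\ne0\}\subseteq\Mcal$ and has Jacobian $|v(y)|^2$. Therefore
\begin{equation}\label{eq:nuy}
\nu\big(|v(y)|^2F\big)=\E\big[p_y(a_y)F(H_B^y)\mid\Fcal\big].
\end{equation}
Here $p_y$ is the density of $H_{yy}$, the number $a_y$ is the value of $H_{yy}$ that makes $H_B-\Sigma$ singular, and $H_B^y$ is $H_B$ with this value inserted. Using \eqref{eq:avg} with $b=e_y$ and summing over $y\in B$, we obtain
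\begin{equation}\label{eq:palm}
\E\sum_jw_j(B)\,F(\lambda_j,H_B)=\int_\R\E\big[\nu(F(E,\cdot))\big]\,\d E,
\end{equation}
where $F\ge0$ may also depend on $h$ and $H'$.

Put $\Theta=\Theta(M)=1+\|M\|_2$. Since $\|K\|\le1$ and $\|K\Sigma\|\le1$, and since $\Sigma v=Mv$ on $\Mcal$,
\begin{equation}\label{eq:K}
\|K(M-\Sigma)\|\le\Theta\quad\text{for all $M$},\qquad \|K^{-1}v\|\le\Theta\quad\text{on $\Mcal$}.
\end{equation}

\begin{lemma}\label{L:nu}
The measure $\nu$ has the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{nu1} $\nu(\Theta^m)\le Ck^{m+1}$ for each $m\ge0$.
\item\label{nu2} For $f\in\F^B\setminus\{0\}$, the function $V_f=\Theta\,|\ip fv|/\|Kf\|$ satisfies $\nu(V_f\le t)\le Ck^5t^\beta$ for all $t>0$.
\item\label{nu3} On $\Gcal(E)$, we have $\nu(1)\ge\e^{-Ck}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{nu1}, sum \eqref{eq:nuy} over $y$. Then use $\Theta(H_B^y)\le1+|a_y|+\|H_B\|_2$, the boundedness of $|a|^mp_y(a)$, and $\E\|H_B\|_2^m\le Ck^{m/2}$.

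For \ref{nu2}, we may assume by \ref{nu1} that $t|B|^{1/2}\le1/2$. Suppose $V_f\le t$, and pick $y$ with $|v(y)|^2\ge1/|B|$. Write $S=M-\Sigma$. Since $v(y)\ne0$, the minor $S'$ of $S$ on $B\setminus\{y\}$ is invertible. Let $\zeta\in\F^B$ be given by $\zeta(y)=0$ and $S'\zeta=f$ on $B\setminus\{y\}$. Then
\[
S\zeta=f-\chi e_y,\qquad\chi=f(y)-\sum_{z\ne y}S_{yz}\zeta(z).
\]
Neither $\zeta$ nor $\chi$ depends on $M_{yy}$. Taking the inner product with $v$ gives
\[
|\chi|=\frac{|\ip fv|}{|v(y)|}\le t|B|^{1/2}\,\frac{\|Kf\|}\Theta\le\frac{\|Kf\|}2.
\]
Moreover, $\|Kf\|\le\Theta\|\zeta\|+|\chi|$ by \eqref{eq:K}. Hence $\|Kf\|\le2\Theta\|\zeta\|$, so that $\zeta\ne0$ and $|\chi|\le2t|B|^{1/2}\|\zeta\|$. For $M=H_B$, conditionally on $\Fcal$ and $S'$, the variable $\chi$ is Gaussian with variance at least $ck^{-2}\|\zeta\|^2$. The last inequality thus has probability at most $(Ck^{3/2}t)^\beta$. By \eqref{eq:nuy},
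\[
\nu\big(V_f\le t,\ |v(y)|^2\ge1/|B|\big)\le C|B|\,(k^{3/2}t)^\beta,
\]
and we sum over $y$.

For \ref{nu3}, note that on $\Gcal(E)$ there is an $\Fcal$-measurable unit vector $u$ with $\|\Sigma u\|\le E_0+1$. By \ref{V1}, $\E[\|H_Bu\|^2\mid\Fcal]\le C$. So there is a constant $C_1$ such that, with conditional probability at least $1/2$, we have $\sum_{y\in B}|H_{yy}|\le C_1k$ and $H_B-\Sigma$ has an eigenvalue in $[-C_1,C_1]$. The map $(M,\tau)\mapsto M+\tau$ on $\Mcal\times\R$ has Jacobian $\tr(vv^*)=1$. The area formula therefore yields
\[
\frac12\le\int_{-C_1}^{C_1}\int_\Mcal\1{\sum_y|M_{yy}+\tau|\le C_1k}\,\pi(M+\tau)\,\d M\,\d\tau.
\]
Where the indicator is nonzero,
\[
\frac{\pi(M+\tau)}{\pi(M)}=\exp\sum_{y\in B}\frac{\tau^2-2\tau(M_{yy}+\tau)}{2\sigma_{yy}^2}\le\e^{Ck}.
\]
Thus $1/2\le2C_1\e^{Ck}\nu(1)$.
\end{proof}

\section{Proof of Lemma~\ref{L:gaps}}\label{A:gaps}

By a union bound it suffices to consider one interval $J\subseteq[-E_0,E_0]$ of length $N^{\delta-1}/2$. Let $n=n_J(H)$, and let $n_B$ be the corresponding count for the submatrix on $\Lambda\setminus B$. With $k'=\max_B|B|$ we have $|n-n_B|\le k'$. Since $n=\sum_B\sum_{\lambda_j\in J}w_j(B)$, for every $m\ge0$,
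\[
(m+2k')\,\P(n\le m+2k')\ge\sum_B\E\Big[\1{n_B\le m+k'}\sum_{\lambda_j\in J}w_j(B)\Big].
\]
By \eqref{eq:palm}, Lemma~\ref{L:screen} and Lemma~\ref{L:nu}\ref{nu3}, the right-hand side is at least
\[
\frac N{k'}\,|J|\,\e^{-Ck}\big(\P(n\le m)-\theta_N\big),
\]
where $\theta_N$ is negligible. Hence, for $m\le k^2$ and large $N$,
\[
\P(n\le m)\le N^{-\delta/2}\,\P(n\le m+2k')+\theta_N.
\]
Iterating $l$ times from $m=0$ gives $\P(n=0)\le N^{-l\delta/2}+l\theta_N$ for any fixed $l$. This proves the lemma.

\section{Proof of Theorem~\ref{T:ldos}}\label{A:ldos}

Fix $U$. Write $\rho=\rho_U$, $\ell_q=\ell_q(U)$, $y_j=Nw_j(U)$, and
\[
\langle F_j\rangle=\frac1{N|I|}\,\E\sum_{\lambda_j\in I}F_j.
\]
The definition of $\rho$ shows that $y_j\le\rho(\lambda_j)$. The proof rests on two lemmas, the second of which gives a reverse bound on average.

\begin{lemma}\label{L:sample}
For each $q\in\R$, we have $\langle\rho(\lambda_j)^q\rangle\approx\ell_q$.
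\end{lemma}

\begin{proof}
Split $I$ into intervals with lengths in $[\eta,2\eta]$. Then \eqref{eq:mult} and \eqref{eq:harnack} give $\sum_{\lambda_j\in I}\rho(\lambda_j)^q\prec N\int_I\rho^q$. Next, let $0<\delta<\min\{\gamma,1\}$ and split $I$ into intervals with lengths in $[N^\delta\eta,2N^\delta\eta]$. By Lemma~\ref{L:gaps} and \eqref{eq:harnack}, the inequality $N\int_I\rho^q\le N^{C\delta}\sum_{\lambda_j\in I}\rho(\lambda_j)^q$ is overwhelming. Now take expectations, using \eqref{eq:crude}.
\end{proof}

\begin{lemma}\label{L:anti}
For each $q\in\R$ and $0<r<\beta/2$, we have $\langle\rho(\lambda_j)^{q+r}y_j^{-r}\rangle\lesssim\ell_q$.
\end{lemma}

\begin{proof}
Split $I$ into intervals with lengths in $[\eta,2\eta]$. Let $J$ be one of them, let $E$ be its left endpoint, and put $z=E+\i\eta$. In view of \eqref{eq:harnack}, it suffices to prove that
\begin{equation}\label{eq:goal}
\E\sum_{\lambda_j\in J}\rho(E)^{q+r}y_j^{-r}\lesssim\E[\rho(E)^q].
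\end{equation}

By \ref{V1} we can write $H=H_0+\varepsilon W$ with $\varepsilon=\eta/(2C_0)$. Here $W$ is a GOE or GUE matrix with off-diagonal variance one, and $H_0$ is an independent Gaussian matrix whose entries have variances at least $\sigma_{xy}^2/2$. In particular, \eqref{eq:mult} also holds for $H_0$. Let $\mu_i$ and $b_i$ be the eigenvalues and orthonormal eigenvectors of $H_0$. With respect to $b_i$ and $b_i^\perp$, the matrix $H$ has a diagonal entry $a_i$, a column $h_i$, and a minor $H_i$. By invariance of $W$, these are independent given $H_0$. Furthermore, $a_i-\mu_i$ is centered Gaussian with variance $2\varepsilon^2/\beta$, and $h_i/\varepsilon$ is a standard Gaussian vector in $b_i^\perp$.

Let $G_i(z)=(H_i-z)^{-1}$, extended by zero on $b_i$, and let $\Pi:\F^U\to\F^\Lambda$ be the inclusion. Then $\rho(E)=N\eta^2\|G(z)\Pi\|_2^2$. We compare this with the square of
\[
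R_i(z)=N^{1/2}\big(\|b_i^*\Pi\|_2+\varepsilon\|G_i(z)\Pi\|_2\big),
\]
which depends only on $H_0$ and $H_i$. It lies between $N^{-C}(1+\|H\|)^{-1}$ and $N^C$.

\paragraph{Step 1: averaging over $a_i$ and $h_i$.}
We claim that
\begin{equation}\label{eq:onei}
\E\Big[\sum_{\lambda_j\in J}|\ip{b_i}{\psi_j}|^{2+2r}y_j^{-r}\ \Big|\ H_0,H_i\Big]\le Ck\,R_i(z)^{-2r}.
\end{equation}
The density of $a_i$ is at most $C/\varepsilon$. By \eqref{eq:avg}, the left-hand side is thus at most
\[
\frac C\varepsilon\int_J\E\big[(N\|\Pi^*\varphi_\lambda\|^2)^{-r}\mid H_0,H_i\big]\,\d\lambda,\qquad\varphi_\lambda=b_i-G_i(\lambda)h_i.
\]
Each coordinate $\varphi_\lambda(x)$ is conditionally Gaussian, with mean $b_i(x)$ and variance $\varepsilon^2\|G_i(\lambda)e_x\|^2$. For some $x\in U$ its second moment is at least $R_i(\lambda)^2/(2N|U|)$. Any Gaussian variable $\chi$ over $\F$ satisfies $\E|\chi|^{-2r}\le C(\E|\chi|^2)^{-r}$, because $2r<\beta$. Finally, $R_i(\lambda)\ge R_i(\lambda+\i\eta)\ge cR_i(z)$ by \eqref{eq:harnack}. This proves \eqref{eq:onei}.

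Since $\sum_i|\ip{b_i}{\psi_j}|^{2+2r}\ge N^{-r}$, we deduce the crude bound
\begin{equation}\label{eq:crude2}
\E\sum_{\lambda_j\in J}y_j^{-r}\le N^C\quad\text{for each }0<r<\beta/2.
\end{equation}

\paragraph{Step 2: comparison of $R_i$ and $\rho$.}
In this step and the next, all resolvents are evaluated at $z$. By \eqref{eq:mult} and interlacing, $\tr|G_i|\prec N$ and $\tr|G_i|^2\prec N^2$. Gaussian tail bounds now give
\begin{equation}\label{eq:tails}
|a_i-\mu_i|+|h_i^*G_ih_i|\prec\eta,\qquad\|G_ih_i\|\prec1,\qquad\|h_i^*G_i\Pi\|_2\prec\eta\|G_i\Pi\|_2.
\end{equation}
Put $s_i=a_i-z-h_i^*G_ih_i$, $\varphi_i=b_i-G_ih_i$, and $\chi_i=b_i^*\Pi-h_i^*G_i\Pi$. The Schur complement formula says that
\[
Gb_i=\varphi_i/s_i,\qquad b_i^*G\Pi=\chi_i/s_i,\qquad G\Pi=G_i\Pi+\varphi_i\chi_i/s_i.
\]
As $\|Gb_i\|\le1/\eta$, we get $\eta\|G\Pi\|_2\le\eta\|G_i\Pi\|_2+\|\chi_i\|_2$. Hence $\rho(E)^{1/2}\prec R_i(z)$.

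Fix $\delta\in(0,1)$ and let $\kappa=N^\delta$. Call $i$ \emph{near} if $|\mu_i-E|\le\kappa\eta$. For near $i$ we have $|s_i|\prec\kappa\eta$, and therefore
\begin{align*}
\|G_i\Pi\|_2&\le\|G\Pi\|_2+\|\varphi_i\|\,\|b_i^*G\Pi\|_2\prec\|G\Pi\|_2,\\
\|b_i^*\Pi\|_2&\le|s_i|\,\|b_i^*G\Pi\|_2+\|h_i^*G_i\Pi\|_2\prec\kappa\eta\,\|G\Pi\|_2.
\end{align*}
Thus
\begin{equation}\label{eq:Rrho}
\rho(E)^{1/2}\prec R_i(z)\prec\kappa\,\rho(E)^{1/2}\quad\text{for near }i.
\end{equation}

\paragraph{Step 3: eigenvectors are carried by near indices.}
By \eqref{eq:tails}, it is overwhelming that $|s_i|\ge|\mu_i-E|/2$ for all $i$ that are not near. For these $i$ and for $\lambda_j\in J$,
\[
|\ip{b_i}{\psi_j}|^2\le|\lambda_j-z|^2\,\|Gb_i\|^2\prec\frac{\eta^2}{(\mu_i-E)^2}.
\]
By \eqref{eq:mult} for $H_0$, the sum over these $i$ is $\prec1/\kappa$, and the number of near indices is $\prec\kappa$. So it is overwhelming that there are at most $\kappa^2$ near indices, and that each $\psi_j$ with $\lambda_j\in J$ has $|\ip{b_i}{\psi_j}|^2\ge\kappa^{-2}$ for one of them.

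\paragraph{Step 4: conclusion.}
By Steps 2 and 3, on an overwhelming event,
\[
\sum_{\lambda_j\in J}\rho(E)^{q+r}y_j^{-r}\le\kappa^C\sum_{i\text{ near}}R_i(z)^{2q+2r}\sum_{\lambda_j\in J}|\ip{b_i}{\psi_j}|^{2+2r}y_j^{-r}.
\]
The complementary event contributes negligibly to \eqref{eq:goal}. This follows from H\"older's inequality, \eqref{eq:crude}, and \eqref{eq:crude2} with a slightly larger $r$. By \eqref{eq:onei}, the expectation of the right-hand side is at most $Ck\kappa^C\,\E\sum_{i\text{ near}}R_i(z)^{2q}$. By \eqref{eq:Rrho} and the bound on the number of near indices, this is at most $\kappa^C\,\E[\rho(E)^q]$, with a larger $C$. As $\delta$ is arbitrary, \eqref{eq:goal} follows.
\end{proof}

We can now finish the proof of Theorem~\ref{T:ldos}. The case $q=0$ is contained in Lemma~\ref{L:sample}. Let $-\beta/2<q<0$. Then $y_j\le\rho(\lambda_j)$ and Lemma~\ref{L:sample} give $\ell_q\lesssim\langle y_j^q\rangle$, and Lemma~\ref{L:anti} with $r=-q$ gives the reverse bound. Let $q>0$. Then $y_j\le\rho(\lambda_j)$ gives $\langle y_j^q\rangle\lesssim\ell_q$. With $r=1/4$ and $\theta=r/(q+r)$, H\"older's inequality and the two lemmas yield
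\[
\ell_q\lesssim\langle\rho(\lambda_j)^q\rangle\le\langle y_j^q\rangle^\theta\,\langle\rho(\lambda_j)^{q+r}y_j^{-r}\rangle^{1-\theta}\lesssim\langle y_j^q\rangle^\theta\,\ell_q^{1-\theta}.
\]
Hence $\ell_q\lesssim\langle y_j^q\rangle=m_q(U)$ in this case too.

\section{Proof of Theorem~\ref{T:sym}}\label{A:sym}

Let $B$ be the block containing $x$. We use the notation of Section~\ref{A:block}, and set
\[
z_s(\delta)=\frac1{|I|}\int_I\E\big[Z^s\,{\boldsymbol 1}_{\Gcal(E)}\big]\,\d E,
\]
where $\delta>0$ is the parameter in the definition of $\Gcal(E)$. The first lemma identifies $z_{1-q}$ with an eigenvector moment of order $q$.

\begin{lemma}\label{L:mz}
Let $-\beta/2<q<1+\beta/2$, and let $U=\{x\}$ or $U=B$. For each $\delta>0$ and large $N$,
\[
N^{-C\delta}z_{1-q}(\delta)\le m_q(U)\le N^{C\delta}z_{1-q}(\delta).
\]
\end{lemma}

\begin{proof}
Put $s=1-q$. Let $\omega=|v(x)|^2$ if $U=\{x\}$, and $\omega=1$ if $U=B$. By \eqref{eq:weight} and \eqref{eq:palm},
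\begin{equation}\label{eq:mq}
m_q(U)=\frac1{|I|}\int_I\E\big[\nu\big(\omega^q\ip v{Yv}^s\big)\big]\,\d E.
\end{equation}

We first discard the complement of $\Gcal(E)$. Its contribution to \eqref{eq:mq} is $\langle(Nw_j(U))^qF_j\rangle$, where $F_j$ indicates that $\Gcal(\lambda_j)$ fails. For $q=1$ this is negligible by \eqref{eq:palm}, Lemma~\ref{L:screen} and Lemma~\ref{L:nu}\ref{nu1}. The same follows for $q>1$, since $w_j\le1$. For $q<1$ it follows by H\"older's inequality between the orders $1$ and $q'\in(-\beta/2,q)$, because $m_{q'}(U)\le N^C$ by Theorem~\ref{T:ldos} and \eqref{eq:crude}. The same two results give $m_q(U)\ge N^{-C}$. It therefore suffices to show that, on $\Gcal(E)$,
\begin{equation}\label{eq:two}
N^{-C\delta}Z^s\le\nu\big(\omega^q\ip v{Yv}^s\big)\le N^{C\delta}Z^s.
\end{equation}

Choose a unit vector $u$ with $\|KY^{1/2}u\|^2=Z$, and put $f=Y^{1/2}u$. Then $|\ip fv|^2\le\ip v{Yv}$. Together with \eqref{eq:K} and Lemma~\ref{L:screen}, this gives
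\begin{equation}\label{eq:sandwich}
\frac{V_f^2}{\Theta^2}\le\frac{\ip v{Yv}}Z\le\Theta^2,\qquad cN^{-2\delta}\,\frac{V_{e_x}^2}{\Theta^2}\le|v(x)|^2\le1.
\end{equation}
By Lemma~\ref{L:nu}\ref{nu1}--\ref{nu2}, we have $\nu(V_f^{-2r})+\nu(V_{e_x}^{-2r})\le k^C$ for each $0<r<\beta/2$. At most one of $q$ and $s$ is negative, and both exceed $-\beta/2$. The upper bound in \eqref{eq:two} thus follows from \eqref{eq:sandwich}, Lemma~\ref{L:nu}\ref{nu1} and H\"older's inequality.

For the lower bound, recall that $\nu(1)\ge\e^{-Ck}$ on $\Gcal(E)$. If $C'$ is large enough, Lemma~\ref{L:nu}\ref{nu1}--\ref{nu2} shows that at least half of the mass of $\nu$ lies on the set where $\Theta$, $1/V_f$ and $1/V_{e_x}$ are all at most $\e^{C'k}$. On this set, \eqref{eq:sandwich} places both $\omega$ and $\ip v{Yv}/Z$ between $N^{-3\delta}$ and $N^{3\delta}$. Since $\e^{Ck}\lesssim1$, the lower bound follows.
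\end{proof}

The second lemma identifies $z_s$ with a moment of the local density of states of order $s$.

\begin{lemma}\label{L:zl}
For each $s<1/2$ and $\delta>0$, we have $z_s(\delta)\approx\ell_s(B)$.
\end{lemma}

\begin{proof}
Put $S=H_B-\Sigma$ and $\Theta=\Theta(H_B)$, and define
\[
X(E)=\eta\sum_j\frac{w_j(B)}{(\lambda_j-E)^2}=\eta\sum_{y\in B}\|G(E)e_y\|^2=\|Y^{1/2}S^{-1}\|_2^2.
\]
The last equality is the Schur complement formula. We have $\|SK\|\le\Theta$ by \eqref{eq:K}, and
\[
\|K^{-1}S^{-1}\|\le\|S^{-1}\|+\|(H_B-S)S^{-1}\|\le\Theta\,(1+\|S^{-1}\|).
\]
Since $Z=\|Y^{1/2}K\|^2$, it follows that
\[
\Theta^{-2}Z\le X(E)\le|B|\,\Theta^2(1+\|S^{-1}\|)^2Z.
\]
Lemma~\ref{L:count} gives $\P(\|S^{-1}\|>t\mid\Fcal)\le Ck/t$, and each positive moment of $\Theta$ is at most $k^C$. As $s<1/2$, we conclude that
\[
k^{-C}Z^s\le\E[X(E)^s\mid\Fcal]\le k^CZ^s.
\]
So we may replace $Z$ by $X(E)$ in the definition of $z_s(\delta)$. We may then drop the indicator of $\Gcal(E)$. Indeed, $\rho_B(E)\le X(E)\le|B|\,\|G(E)\|^2$, and $\P(\|G(E)\|>t)\le CN/t$ by Lemma~\ref{L:count}, so that $X(E)^s$ has a polynomially bounded moment of some order greater than one. Thus
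\begin{equation}\label{eq:zX}
z_s(\delta)\approx\frac1{|I|}\int_I\E[X(E)^s]\,\d E.
\end{equation}

Let $\Delta(E)$ be the distance from $E$ to the spectrum of $H$. Then
\[
1\le\frac{X(E)}{\rho_B(E)}\le1+\frac{\eta^2}{\Delta(E)^2}.
\]
Split $I$ into intervals $J$ with lengths in $[\eta,2\eta]$, and let $n$ be the number of eigenvalues within distance $\eta$ of $J$. If $0\le s<1/2$, the average of $(X/\rho_B)^s$ over $J$ lies between $1$ and $C(1+n)$. If $s<0$, it lies between $c(1+n)^{2s}$ and $1$, because $\Delta(E)\ge\eta/(4n+4)$ on at least half of $J$. Now $n\le N$ always, $n\prec1$ by \eqref{eq:mult}, and $\rho_B$ varies by a bounded factor on $J$. In view of \eqref{eq:crude}, the right-hand side of \eqref{eq:zX} is therefore $\approx\ell_s(B)$.
\end{proof}

To prove Theorem~\ref{T:sym}, we may assume that $1/2<q<1+\beta/2$. Put $s=1-q$, so that $-\beta/2<s<1/2$. Since $\delta$ is arbitrary, Lemmas~\ref{L:mz} and~\ref{L:zl} give $m_q(x)\approx\ell_s(B)$. Theorem~\ref{T:ldos} gives $\ell_s(B)\approx m_s(B)$. Lemma~\ref{L:mz}, applied at the order $s$ to both choices of $U$, gives $m_s(B)\approx m_s(x)$. Hence $m_q(x)\approx m_{1-q}(x)$. The statement about $\ell_q(x)$ follows from Theorem~\ref{T:ldos} with $U=\{x\}$. This completes the proof.

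\end{document}
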